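\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[Optimal spaces for an arbitrary profile]{Optimal function spaces for an arbitrary isoperimetric profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the rearrangement-invariant spaces that are optimal domains, or optimal targets, for the Hardy-type operator governing Sobolev embeddings of order $m$ on a domain with isoperimetric profile $I$. The order is arbitrary and $I$ is any nondecreasing function with $I(t)\gtrsim t$, so the Gauss space is included. The criteria are monotonicity properties of the norm. We then find the exact range of $I$ and $m$ in which they can be replaced by the boundedness of a supremum operator. Outside this range, a sum of two optimal domains and an intersection of two optimal targets can fail to be optimal. As a consequence, we determine for which profiles each of the four assertions of a theorem of Kub\'i\v cek is true.
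\end{abstract}

\maketitle

\section{Introduction}

Cianchi, Pick and Slav\'ikov\'a \cite{CPS} showed that Sobolev embeddings of order $m$ on a domain with isoperimetric profile $I$ are controlled by the $m$-th iterate $H_I^m$ of the operator
$$H_If(t)=\int_t^1\frac{f(s)}{I(s)}\d s,\quad t\in(0,1).$$
For a rearrangement-invariant (r.i.) space $X$, let $Y_X$ be the smallest r.i.\ space into which $H_I^m$ maps $X$. For an r.i.\ space $Y$, let $X_Y$ be the largest r.i.\ space mapped into $Y$, if there is one. We call the spaces $Y_X$ \emph{optimal targets} and the spaces $X_Y$ \emph{optimal domains}. These are the spaces that occur in embeddings which cannot be improved on either side, and one would like to recognize them from their norms.

For Lipschitz domains this was achieved by Kerman and Pick \cite{KP1,KP2}. Kub\'i\v cek \cite{Ku} extended their work to other profiles by means of the operators
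$$S_If(t)=\frac1{I(t)}\sup_{0<s\le t}I(s)f^*(s),\qquad T_If(t)=\frac{I(t)}t\sup_{t\le s<1}\frac s{I(s)}f^*(s).$$
His main theorem \cite[Theorem 1.2]{Ku} concerns $m=1$ and consists of four assertions.
\begin{itemize}
\item[(A1)] An r.i.\ space $X$ is an optimal domain if and only if $S_I$ is bounded on $X'$.
\item[(A2)] If $X$ is an optimal domain, then $\|f\|_{Y_X}\approx\big\|\frac{I(t)}t(f^{**}(t)-f^*(t))\big\|_X+\|f\|_1$.
\item[(A3)] An r.i.\ space $Y$ is an optimal target if and only if $T_I$ is bounded on $Y'$.
\item[(A4)] If $Y$ is an optimal target, then $\|f\|_{X_Y}\approx\|H_If^*\|_Y$.
\end{itemize}
It assumes that $I$ is quasiconcave, that
\begin{equation}\label{lower}
\int_0^t\frac{I(s)}s\d s\lesssim I(t),\quad t\in(0,1),
\end{equation}
that $I$ has the \emph{average property}
\begin{equation}\label{avg}
\int_0^t\frac{\d s}{I(s)}\lesssim\frac t{I(t)},\quad t\in(0,1),
\end{equation}
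and that two constants attached to $I$ obey a numerical inequality. For (A4), only quasiconcavity and \eqref{lower} are used. Related results on the optimal domain norm are due to Mihula \cite{Mi}. Recently, Mart\'in \cite{Ma} studied the functional in (A2) for concave $t/I(t)$ under hypotheses that amount to \eqref{avg}. For the spaces $X$ that are intermediate for the relevant Lorentz couple, he proved that it is normable exactly when $S_I$ is bounded on $X'$, and that it then describes $Y_X$. Thus \eqref{avg} is essentially known to suffice for (A1) and (A2). It excludes, however, the Gaussian profile $t\sqrt{\log(e/t)}$. Optimal Gaussian partners were constructed in \cite{CP,CPS}, but we know of no earlier intrinsic description of the spaces that arise in this way.

In this paper we remove all these restrictions. Throughout, $m\in\mathbb N$ and
$$I\colon(0,1]\to(0,\infty)\ \text{ is nondecreasing, with }\ I(t)\ge t.$$
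Up to normalization, this is the setting of \cite{CPS}. Let $J$ be the greatest quasiconcave minorant of $t^{1-m}I(t)^m$, that is,
$$J(t)=\inf_{0<r\le1}\frac{I(r)^m}{r^{m-1}}\max\Big\{1,\frac tr\Big\}.$$
If $J(0+)>0$, then $H_I^m\colon L^1\to L^\infty$ by Lemma~\ref{l:end} and duality, so $(L^1,L^\infty)$ is the only optimal pair. We discard this trivial case and assume that $J(0+)=0$. Put
$$R_Ig(t)=\frac1{I(t)}\int_0^tg(s)\d s,\qquad Gg(t)=\sup_{t\le r\le1}R_I^mg^*(r),$$
$$\K f(a)=\int_0^1f^*(t)\,G\chi_{(0,a)}(t)\d t,\quad a\in(0,1],$$
and write $f\prec g$ if $f^{**}\le g^{**}$. Our first result needs no further hypothesis.

\begin{thm}\label{t:mono}
\textup{(i)} An r.i.\ space $X$ is an optimal domain if and only if there is $C$ such that
$$\K f\le\K u\ \text{ on }(0,1]\quad\Longrightarrow\quad\|f\|_X\le C\|u\|_X.$$

\textup{(ii)} An r.i.\ space $Y$ is an optimal target if and only if there is $C$ such that, for every $n\in\mathbb N$,
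$$Gg\prec Gg_1+\dots+Gg_n\quad\Longrightarrow\quad\|g\|_{Y'}\le C\sum_{i=1}^n\|g_i\|_{Y'}.$$

\textup{(iii)} If $I$ is quasiconcave, it suffices to take $n=1$ in \textup{(ii)}, and every optimal target $Y$ satisfies
$\|f\|_{X_Y}\approx\|H_I^mf^*+H_Jf^*\|_Y$.
\end{thm}

For $m=1$ and quasiconcave $I$, the function $\K f(a)/a$ is the Calder\'on-type operator $R_If^*(a)+H_If^*(a)$. We do not know whether $n=1$ suffices in (ii) for every nondecreasing $I$.

The second result says exactly when monotonicity can be traded for the boundedness of one operator. On the target side we use
$$U_Jg(t)=\frac{\rm d}{{\rm d}t}\Big(J(t)\sup_{t\le r\le1}\frac1{J(r)}\int_0^rg^*(s)\d s\Big),\quad g\in L^1.$$

\begin{thm}\label{t:dich}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $J$ has the average property.
\item[(ii)] An r.i.\ space $X$ is an optimal domain if and only if $S_J$ is bounded on $X'$.
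\item[(iii)] An r.i.\ space $Y$ is an optimal target if and only if $U_J$ is bounded on $Y'$.
\item[(iv)] For every optimal domain $X$,
$$\|f\|_{Y_X}\approx\Big\|\frac{J(t)}t\big(f^{**}(t)-f^*(t)\big)\Big\|_X+\|f\|_1.$$
\item[(v)] The sum of any two optimal domains is an optimal domain.
\item[(vi)] The intersection of any two optimal targets is an optimal target.
\end{itemize}
If they hold, then $\|f\|_{X_Y}\approx\|H_Jf^*\|_Y$ for every optimal target $Y$.
\end{thm}

For $m=1$, the implications from (i) to (ii) and (iv) are essentially those of \cite{Ma}; we include short proofs. The main point is that (i) is necessary, and not only for these particular operators. Call a map $T$ \emph{subadditive in the mean} if $g^*\le g_1^*+g_2^*$ implies $(Tg)^{**}\lesssim(Tg_1)^{**}+(Tg_2)^{**}$.

\begin{cor}\label{c:no}
Suppose that $J$ lacks the average property. Then:
\begin{itemize}
\item[(i)] there is no map $S$, linear or not, such that $X$ is an optimal domain exactly when $S$ is bounded on $X'$;
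\item[(ii)] there is no map $T$, subadditive in the mean, such that $Y$ is an optimal target exactly when $T$ is bounded on $Y'$;
\item[(iii)] there is no map $D$ such that $\|f\|_{Y_X}\approx\|Df\|_X+\|f\|_1$ for every optimal domain $X$.
\end{itemize}
\end{cor}

Finally, we obtain the exact range of each assertion of Kub\'i\v cek's theorem.

\begin{thm}\label{t:range}
Let $m=1$. Each of \textup{(A1)} and \textup{(A2)} holds if and only if $I$ satisfies \eqref{avg}. Assertion \textup{(A3)} holds if and only if $I$ satisfies both \eqref{lower} and \eqref{avg}. Assertion \textup{(A4)} holds if and only if $I$ is equivalent to a quasiconcave function.
\end{thm}

Several ideas have antecedents. Describing a class of spaces by a monotonicity property goes back to Calder\'on \cite{Ca}. Replacing a test function by a larger one of comparable norm is the role of $T_I$ in \cite{KP1,Ku}. Lemma~\ref{l:tp} is modelled on the discretization of quasiconcave functions (see \cite{BK}) and on the approximation of log-convex functions by power series \cite{CK}.

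Section~\ref{s:pre} collects background material. Section~\ref{s:sup} describes the range of $G$. The results above are proved in Section~\ref{s:opt}, and Section~\ref{s:app} applies them to Sobolev embeddings.

\section{Preliminaries}\label{s:pre}

We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if also $B\lesssim A$. Constants may depend on $I$ and $m$ and, in norm inequalities, on the spaces. They never depend on the functions or points involved.

\subsection{Rearrangement-invariant spaces}
We follow \cite{BS}. All r.i.\ spaces are Banach function spaces over $(0,1)$ with the Fatou property, and spaces with equivalent norms are identified. As usual, $f^*$ is the nonincreasing rearrangement, $f^{**}(t)=\frac1t\int_0^tf^*$, $X'$ is the associate space and $\varphi_X(t)=\|\chi_{(0,t)}\|_X$. We use freely that $X''=X$, that $\varphi_X(t)\varphi_{X'}(t)=t$, that dilations are bounded, and that $f\prec g$ implies $\|f\|_X\le\|g\|_X$. Hardy's lemma states that, for $u,v\ge0$ with $\int_0^su\le\int_0^sv$ for all $s$, one has $\int uh\le\int vh$ for every nonincreasing $h\ge0$. We also recall that
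$$(Z_1+Z_2)'=Z_1'\cap Z_2',\qquad(Z_1\cap Z_2)'=Z_1'+Z_2',\qquad\varphi_{Z_1+Z_2}\approx\min\{\varphi_{Z_1},\varphi_{Z_2}\}.$$
For $f\in L^1$ there is a positive measure $\nu$ on $(0,1]$ with $f^*=\int\chi_{(0,a)}\d\nu(a)$. We call it the \emph{layer measure} of $f$.

\subsection{Properties of isoperimetric functions}
A positive function $\Gamma$ on $(0,1]$ is \emph{quasiconcave} if $\Gamma$ is nondecreasing and $\Gamma(t)/t$ is nonincreasing. If moreover $\Gamma(0+)=0$, then $\Gamma$ is absolutely continuous and $0\le\Gamma'(t)\le\Gamma(t)/t$ a.e. Splitting a set of measure $t$ at the point $t$, we obtain
\begin{equation}\label{deriv}
\Gamma(t)\le\int_0^t(\Gamma')^*\le2\Gamma(t).
\end{equation}
We use the notation
$$\omega(t)=\frac t{I(t)},\qquad W(t)=\frac t{J(t)}=\sup_{0<r\le1}\omega(r)^m\min\Big\{1,\frac tr\Big\},\qquad\Psi(s,t)=\int_s^t\frac{\d r}{I(r)}.$$
Thus $\omega^m\le W\le1$, and $W$ and $J$ are quasiconcave.

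\begin{lemma}\label{l:avg}
$J$ has the average property if and only if there is $L>1$ such that $W(Lt)\ge2W(t)$ for $t\le1/L$. In that case
$$\int_0^tW(s)^{1/m}\frac{\d s}s\lesssim W(t)^{1/m}\quad\text{and}\quad\int_t^1\frac{J(s)}{s^2}\d s\lesssim\frac{J(t)}t.$$
\end{lemma}
\begin{proof}
The average property gives $W(t)\log L\le\int_t^{Lt}W(s)\frac{{\rm d}s}s\lesssim W(Lt)$, so a large $L$ works. Conversely, iteration yields $\eps>0$ with $W(s)\lesssim(s/t)^\eps W(t)$ for $s\le t$. This implies the average property and both displayed estimates.
\end{proof}

\subsection{Sobolev spaces and Hardy-type operators}
Let $\Omega\subset\mathbb R^n$ be a domain carrying a probability measure with a positive density. The space $V^mX(\Omega)$ consists of the functions $u$ with $|\nabla^mu|\in X(\Omega)$, normed by $\sum_{j<m}\|\nabla^ju\|_1+\|\nabla^mu\|_X$. By \cite[Theorem 5.1]{CPS}, if the isoperimetric function of $\Omega$ is at least $cI(ct)$ on $(0,\frac12]$ for some $c>0$, then $H_I^m\colon X\to Y$ implies $V^mX(\Omega)\to Y(\Omega)$. We return to this in Section~\ref{s:app}.

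From now on $H=H_I$ and $R=R_I$. The operators $H^m$ and $R^m$ are mutually associate, and
$$R^mu(t)=\int_0^tk(t,s)u(s)\d s,\qquad k(t,s)=\frac{\Psi(s,t)^{m-1}}{(m-1)!\,I(t)}.$$
The function $k(t,\cdot)\chi_{(0,t)}$ is nonincreasing. Hence $R^mg\le R^mg^*$, the operator $G$ is sublinear, and $g\prec g_1$ implies $Gg\le Gg_1$. Clearly $Gg$ is nonincreasing. Since $F=IR^mg^*$ is nondecreasing, $I(t)Gg(t)=\sup_rF(r)\min\{1,I(t)/I(r)\}$, so
\begin{equation}\label{IG}
I\cdot Gg\ \text{ is nondecreasing.}
\end{equation}

The next two lemmas are essentially contained in \cite[Sections 8 and 9]{CPS} and \cite{Mi}.

\begin{lemma}\label{l:dbl}
For $0\le j<m$ we have $R^{j+1}g^*\gtrsim\omega R^jg^*$. In particular, $R^mg^*\gtrsim\omega^mg^{**}$. Moreover, $\|Gg\|_Z\approx\|R^mg^*\|_Z$ for every r.i.\ space $Z$.
\end{lemma}
\begin{proof}
We claim that $u=R^jg^*$ satisfies $u(t)\le2^ju(s)$ for $t/2\le s\le t$. This is clear for $j=0$. If it holds for $j$, then
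$$\int_0^tu\le2^j\int_0^tu(rs/t)\d r\le2^{j+1}\int_0^su,$$
which gives it for $j+1$. Integrating the claim over $(t/2,t)$ proves the first assertion, and the second follows since $Rg^*=\omega g^{**}$. For $r\ge t$ we have $R^mg^*\ge2^{-m}R^mg^*(r)$ on $[r/2,r]$. Therefore $R^mg^*(t)\le Gg(t)\le2^m(R^mg^*)^*(t/3)$.
\end{proof}

\begin{lemma}\label{l:opt}
The space $Y_X$ always exists, and $\|g\|_{Y_X'}\approx\|Gg\|_{X'}$. The space $X_Y$ exists if and only if $\|Gg\|_1\lesssim\|g\|_{Y'}$, and then
\begin{equation}\label{XY}
\|f\|_{X_Y}\approx\sup_{\|g\|_{Y'}\le1}\int_0^1f^*Gg.
\end{equation}
An r.i.\ space $X$ is an optimal domain if and only if
\begin{equation}\label{closed}
\|f\|_X\lesssim\sup_{\|Gg\|_{X'}\le1}\int_0^1f^*Gg.
\end{equation}
If $Y$ is an optimal target, then $Y=Y_{X_Y}$.
\end{lemma}
\begin{proof}
By duality and Lemma~\ref{l:dbl}, $H^m\colon X\to Y$ if and only if $\|Gg\|_{X'}\lesssim\|g\|_{Y'}$. Since $G1\le1$ and $Gg\ge R^mg^*(1)\gtrsim\|g\|_1$, the functional $\|Gg\|_{X'}$ is an r.i.\ norm. So is the right-hand side of \eqref{XY}, provided that it is finite at $f=1$. Both formulas follow.

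If $X=X_Y$, then $Y_X\subset Y$, so $X\subset X_{Y_X}\subset X_Y=X$. Thus $X$ is an optimal domain exactly when $X_{Y_X}\subset X$, which is \eqref{closed}. Likewise, $Y=Y_X$ gives $Y\subset Y_{X_Y}\subset Y$.
\end{proof}

\section{Operators involving suprema}\label{s:sup}

We first compare $G$ with the first-order operator $G_Jg(t)=\sup_{t\le r\le1}R_Jg^*(r)$. Throughout we write
$$\kappa_a=R^m\chi_{(0,a)},\qquad e_a=G\chi_{(0,a)},\qquad a\in(0,1].$$

\begin{lemma}\label{l:end}
If $u\ge0$ and $\int_0^su\le\lambda J(s)$ for all $s$, then $R^mu\lesssim\lambda$. In particular, $e_a\lesssim W(a)$.
\end{lemma}
\begin{proof}
We have $Ru\le\lambda\omega/W\le\lambda W^{-(1-1/m)}$. For $0\le\theta<1$,
$$R(W^{-\theta})(t)\le\frac{J(t)^\theta}{I(t)}\int_0^ts^{-\theta}\d s=\frac{\omega(t)W(t)^{-\theta}}{1-\theta}\le\frac{W(t)^{-(\theta-1/m)}}{1-\theta}.$$
Apply this $m-1$ times. The last assertion follows from $\min\{s,a\}\le W(a)J(s)$.
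\end{proof}

Since $\Psi(s,t)=\Psi(s,a)+\Psi(a,t)$, for $u\ge0$ supported in $(0,a)$ and $t\ge a$ we have
\begin{equation}\label{split}
R^mu(t)\lesssim\frac{I(a)}{I(t)}R^mu(a)+k(t,a)\|u\|_1,\qquad a\,k(t,a)\le\kappa_a(t)\lesssim W(a).
\end{equation}

\begin{lemma}\label{l:up}
For every $g$ we have $Gg\lesssim R^mg^*+G_Jg$.
\end{lemma}
\begin{proof}
Let $t\le r$, $u=g^*\chi_{(0,t)}$ and $v=g^*-u$. Then $\int_0^sv\le J(s)G_Jg(t)$ for all $s$, so $R^mv(r)\lesssim G_Jg(t)$ by Lemma~\ref{l:end}. By \eqref{split}, $R^mu(r)\lesssim R^mg^*(t)+R_Jg^*(t)$.
\end{proof}

For nonzero $g\in L^1$, the function
$$\Gamma_g(t)=J(t)G_Jg(t)=\sup_{0<r\le1}\min\Big\{1,\frac{J(t)}{J(r)}\Big\}\int_0^rg^*$$
is quasiconcave, and $\Gamma_g(0+)=0$ because $J(0+)=0$. Put $\tilde g=(U_Jg)^*=(\Gamma_g')^*$. By \eqref{deriv},
\begin{equation}\label{tilde}
\Gamma_g(t)\le\int_0^t\tilde g\le2\Gamma_g(t),\qquad g\prec\tilde g,\qquad G_Jg\le R_J\tilde g\le G_J\tilde g\le2G_Jg.
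\end{equation}
For quasiconcave profiles, passing to $\tilde g$ makes $G$ linear.

\begin{thm}\label{t:lin}
Let $I$ be quasiconcave and $\mathcal R=R^m+R_J$. Then, for $g\in L^1$,
$$\mathcal Rg^*\lesssim Gg\quad\text{and}\quad Gg\approx\mathcal R\tilde g\approx G\tilde g.$$
\end{thm}
\begin{proof}
As $\omega$ is nondecreasing, $1/J(t)=\sup_{r\ge t}\omega(r)^m/r$. This has two consequences. First, $I(t)/J(t)=\sup_r\omega(r)^{m-1}\min\{1,I(t)/I(r)\}$ is nondecreasing. Second, by Lemma~\ref{l:dbl},
$$R_Jg^*(t)\le\sup_{r\ge t}\omega(r)^mg^{**}(r)\lesssim Gg(t).$$
Thus $G_Jg\lesssim Gg$ and $\mathcal Rg^*\lesssim Gg$. By \eqref{tilde} and Lemma~\ref{l:up}, $Gg\le G\tilde g\lesssim\mathcal R\tilde g$ and $R_J\tilde g\lesssim Gg$. It remains to prove that $R^m\tilde g\lesssim Gg$.

Fix $t$, and let $\nu$ be the layer measure of $u=g^*\chi_{(0,t)}$. Direct computation shows that $\Gamma_{\chi_{(0,a)}}(s)=W(a)\min\{J(s),J(a)\}$, which is the primitive of $v_a=W(a)J'\chi_{(0,a)}$. For $s\le t$,
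$$\Gamma_g(s)\le J(s)G_Jg(t)+\Gamma_u(s)\le J(s)G_Jg(t)+\int\Gamma_{\chi_{(0,a)}}(s)\d\nu(a).$$
Hence \eqref{tilde} and Hardy's lemma give
$$R^m\tilde g(t)\le2G_Jg(t)\,R^m(J')(t)+2\int R^mv_a(t)\d\nu(a).$$
By Lemma~\ref{l:end}, $R^m(J')\lesssim1$ and $R^mv_a\lesssim W(a)$. Since $\|v_a\|_1=a$, estimate \eqref{split} and the monotonicity of $I/J$ yield, for $a\le t$,
$$R^mv_a(t)\lesssim\frac{I(a)}{I(t)}W(a)+\kappa_a(t)\le\frac a{J(t)}+\kappa_a(t)=\mathcal R\chi_{(0,a)}(t).$$
Altogether, $R^m\tilde g(t)\lesssim G_Jg(t)+\mathcal Rg^*(t)\lesssim Gg(t)$.
\end{proof}

\begin{prop}\label{p:red}
If $J$ has the average property, then $\|Gg\|_Z\approx\|G_Jg\|_Z$ for every r.i.\ space $Z$. Hence $H_I^m$ and $H_J$ are bounded between the same pairs of r.i.\ spaces. For $m=1$, the function $J$ has the average property if and only if $I$ has it, and then $I\approx J$.
\end{prop}
\begin{proof}
By Lemma~\ref{l:avg}, $\Psi(0,t)\lesssim W(t)^{1/m}$. Also $1/I(t)\le W(t)^{1/m}/t$. So $k(t,s)\lesssim1/J(t)$, and $Gg\lesssim G_Jg$.

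Let $L$ be as in Lemma~\ref{l:avg}. For $r\le t/L$ we have $\omega(r)^m\le W(t)/2$, whence
\begin{equation}\label{Wloc}
W(t)=\sup_{r>t/L}\omega(r)^m\min\{1,t/r\}.
\end{equation}
As $g^{**}(t)\min\{1,t/r\}\le g^{**}(r)$, Lemma~\ref{l:dbl} gives $R_Jg^*(t)=W(t)g^{**}(t)\lesssim Gg(t/L)$. Thus $G_Jg(t)\lesssim Gg(t/L)$, and the norm equivalence follows.

For $m=1$, \eqref{Wloc} gives $I(t/L)\le J(t)\le LJ(t/L)$. Since $J\le I$, we get $I\approx J$. Conversely, if $I$ satisfies \eqref{avg}, then $\omega(r)\le\Psi(0,t)\lesssim\omega(t)$ for $r\le t$, while $\omega(r)t/r\le\omega(t)$ for $r\ge t$. So $W\approx\omega$.
\end{proof}

For a general profile we show instead that the range of $G$ is a convex cone, up to constants. The reason is that sums and maxima are interchangeable for families with monotone ratios.

\begin{lemma}\label{l:tp}
Let $f_1,\dots,f_n$ be positive functions on $(0,1]$ such that $f_j/f_i$ is nondecreasing whenever $i<j$.
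\begin{itemize}
\item[(i)] There are $c_i>0$ such that $\frac12\sum_if_i\le\max_ic_if_i\le\sum_if_i$.
\item[(ii)] There is a set $S$ of indices such that $\frac12\max_if_i\le\sum_{i\in S}f_i\le12\max_if_i$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Put $F=\sum f_i$ and $c_i=\inf F/f_i$. Given $t$, choose $i$ so that both $\sum_{j\le i}f_j(t)$ and $\sum_{j\ge i}f_j(t)$ are at least $F(t)/2$. Using the first sum for $s\le t$ and the second for $s\ge t$, we find that $F(s)/f_i(s)\ge F(t)/(2f_i(t))$ for all $s$. So $c_if_i(t)\ge F(t)/2$.

(ii) Put $F=\max f_i$, and let $i(t)$ be the largest index with $f_i(t)=F(t)$. The function $i(\cdot)$ is nondecreasing. We discard the indices outside its range. Each set $V_i=\{f_i\ge F/2\}=\bigcap_j\{f_i\ge f_j/2\}$ is an interval. Let $S=\{i_1<\dots<i_q\}$ index a minimal subfamily covering $(0,1]$. This gives the lower bound. By minimality, each chosen interval meets at most two other chosen intervals.

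Pick $t_1<\dots<t_q$ with $i(t_p)=i_p$, and put $\theta_p=f_{i_p}/F$. The interval $V_{i_p}$ contains $t_p$, so it cannot contain $t_{p+3}$. That is, $\theta_p(t_{p+3})<\frac12$. For $p\le l$ and $t\ge t_l$, the monotonicity of ratios gives $\theta_p(t)\le\theta_p(t_l)\theta_l(t)$. Hence $\theta_p(t)\le2^{-j}$ when $t\ge t_{p+3j}$. Symmetrically, $\theta_p(t)\le2^{-j}$ when $t\le t_{p-3j}$. Summation gives $\sum_p\theta_p\le12$.
\end{proof}

\begin{thm}\label{t:cone}
If $a\le a'$, then $e_{a'}/e_a$ is nondecreasing. For every simple function $g$ there is a finite sum $h=\sum c_ie_{a_i}$, $c_i\ge0$, with $Gg\approx h$. Conversely, for every such sum $h$ there is a simple function $g$ with $Gg\approx h$. The constants are absolute.
\end{thm}
\begin{proof}
The ratio $\min\{t,a'\}/\min\{t,a\}$ is nondecreasing. If $u/v$ is nondecreasing, then so is $Ru/Rv$. Therefore $\kappa_{a'}/\kappa_a$ is nondecreasing. Let $t\le t'$, $r\ge t$ and $r'\ge t'$. We claim that
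$$\kappa_{a'}(r)\kappa_a(r')\le e_{a'}(t')e_a(t).$$
If $r>r'$, this follows from the definition of $G$. If $r\le r'$, it follows from $\kappa_{a'}(r)\kappa_a(r')\le\kappa_{a'}(r')\kappa_a(r)$. Taking suprema over $r$ and $r'$ proves the first assertion.

Lemma~\ref{l:tp} thus applies to positive multiples of the $\kappa_a$, and to those of the $e_a$. If $g^*=\sum c_i\chi_{(0,a_i)}$, then $R^mg^*\approx\max c_i'\kappa_{a_i}$ for suitable $c_i'$, and so
$$Gg\approx\max_ic_i'e_{a_i}\approx\sum_{i\in S}c_i'e_{a_i}.$$
Conversely, for suitable $c_i'$ and $S$,
$$\sum_ic_ie_{a_i}(t)\approx\max_ic_i'e_{a_i}(t)=\sup_{r\ge t}\max_ic_i'\kappa_{a_i}(r)\approx G\Big(\sum_{i\in S}c_i'\chi_{(0,a_i)}\Big)(t).\qedhere$$
\end{proof}

Define $b(c,a)=\int_0^ce_a$. This function is quasiconcave in each variable, because $e_a$ is nonincreasing and $a\mapsto\kappa_a(t)$ is concave and nondecreasing. Also $b(c,1)\approx c$. By Theorem~\ref{t:cone}, $b(c,a')/b(c,a)$ is nondecreasing in $c$ for $a\le a'$. Consequently,
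\begin{equation}\label{btp}
c\mapsto\frac{b(c,a)}{b(c,1)}\quad\text{and}\quad a\mapsto\frac{b(c,a)}{b(1,a)}\quad\text{are nonincreasing and at most }1.
\end{equation}

\section{Optimality of function spaces}\label{s:opt}

\subsection{Optimality and monotonicity}
Both criteria in Theorem~\ref{t:mono} rest on the following separation argument.

\begin{lemma}\label{l:sep}
Let $\varphi_0$ and $\varphi$ be quasiconcave, with $\varphi/\varphi_0$ nonincreasing and bounded. Let $\mathcal F$ be a convex set of functions $\psi$, each quasiconcave or zero, with $\psi/\varphi_0$ nonincreasing. Suppose that
$$\sum_jc_j\varphi(x_j)\le\sup_{\psi\in\mathcal F}\sum_jc_j\psi(x_j)$$
for all finite families $c_j\ge0$, $x_j\in(0,1]$. Then $\varphi\le4\psi$ for some $\psi\in\mathcal F$.
\end{lemma}
\begin{proof}
Choose $n$ with $\sup\varphi/\varphi_0\le2\varphi(2^{-n})/\varphi_0(2^{-n})$, and put $A=\{2^{-j}:0\le j\le n\}$. The vectors in $\mathbb R^A$ dominated by some $\psi|_A$, $\psi\in\mathcal F$, form a convex set. A linear functional that is bounded above on this set has nonnegative coefficients. By the hypothesis and the separation theorem, $\varphi|_A$ lies in the closure of the set. Hence $\varphi\le2\psi$ on $A$ for some $\psi\in\mathcal F$. The bound $\varphi\le4\psi$ follows on $[2^{-n},1]$ from quasiconcavity, and on $(0,2^{-n})$ from the choice of $n$ and the monotonicity of $\psi/\varphi_0$.
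\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mono}]
(i) Let $X=X_Y$. In \eqref{XY} it suffices to take simple $g$. For such $g$, Theorem~\ref{t:cone} gives $\int f^*Gg\approx\sum c_i\K f(a_i)$, with $c_i$ and $a_i$ independent of $f$. This proves necessity.

Conversely, assume the monotonicity condition. By the Fatou property it suffices to prove \eqref{closed} for bounded $f\ne0$. Normalize $f$ so that $\int f^*Gg\le\|Gg\|_{X'}$ for all $g$. By Theorem~\ref{t:cone}, there is an absolute constant $C_0$ such that
$$\sum_jc_j\K f(a_j)\le C_0\Big\|\sum_jc_je_{a_j}\Big\|_{X'}=C_0\sup_u\sum_jc_j\K u(a_j),$$
where $u\ge0$ runs through the nonincreasing functions with $\|u\|_X\le1$. The corresponding functions $\K u$ form a convex set. If $\nu$ is the layer measure of $u$, then $\K u=\int b(c,\cdot)\d\nu(c)$. By \eqref{btp}, $\K u/b(1,\cdot)$ is nonincreasing. The same holds for $\K f/b(1,\cdot)$, which is bounded by $\|f\|_\infty$. Lemma~\ref{l:sep} provides $u$ with $\|u\|_X\le1$ and $\K f\le4C_0\K u$. Thus $\|f\|_X\le4C_0C$.

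(ii) Necessity follows from $\|g\|_{Y_X'}\approx\|Gg\|_{X'}$. Conversely, assume the condition. If $0<\lambda<\|Gg\|_1$, then $G(\lambda\chi_{(0,1)})\le\lambda\prec Gg$, so $\lambda\|1\|_{Y'}\le C\|g\|_{Y'}$. Hence $X=X_Y$ exists, and we norm it by the right-hand side of \eqref{XY}.

Let $g\ne0$ be bounded with $\|Gg\|_{X'}\le1$. Take $\varphi_0(t)=t$, $\varphi(t)=\int_0^tGg$, and let $\mathcal F$ consist of the finite sums $\sum_i\int_0^tGg_i$ with $\sum\|g_i\|_{Y'}\le1$. For $f=\sum c_j\chi_{(0,x_j)}$,
$$\sum_jc_j\varphi(x_j)=\int_0^1f\,Gg\le\|f\|_X\le\sup_{\psi\in\mathcal F}\sum_jc_j\psi(x_j).$$
By Lemma~\ref{l:sep}, $Gg\prec\sum G(4g_i)$ with $\sum\|g_i\|_{Y'}\le1$. So $\|g\|_{Y'}\le4C$. By the Fatou property, $\|g\|_{Y'}\lesssim\|Gg\|_{X'}$ for all $g$. The reverse inequality holds because $X=X_Y$. Thus $Y=Y_X$.

(iii) Assume the condition for $n=1$. By Theorem~\ref{t:lin},
\begin{equation}\label{tY}
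\|\tilde g\|_{Y'}\lesssim\|g\|_{Y'},\quad g\in Y'.
\end{equation}
For $g_i\in Y'$, the same theorem gives $\sum Gg_i\lesssim\mathcal R(\sum\tilde g_i)\lesssim G(\sum\tilde g_i)$, with constants independent of $n$. So $Gg\prec\sum Gg_i$ implies $\|g\|_{Y'}\lesssim\|\sum\tilde g_i\|_{Y'}\lesssim\sum\|g_i\|_{Y'}$. Finally, put $\mathcal H=H^m+H_J$. Then
$$\int_0^1g^*\mathcal Hf^*=\int_0^1f^*\mathcal Rg^*\lesssim\int_0^1f^*Gg\lesssim\int_0^1f^*\mathcal R\tilde g=\int_0^1\tilde g\,\mathcal Hf^*.$$
Take the supremum over $\|g\|_{Y'}\le1$, and use \eqref{XY} and \eqref{tY}.
\end{proof}

\subsection{Optimality and supremum operators}

\begin{prop}\label{p:pos}
If $J$ has the average property, then statements \textup{(ii)}, \textup{(iii)}, \textup{(iv)} of Theorem~\ref{t:dich} hold, and so does its final assertion.
\end{prop}
\begin{proof}
By Proposition~\ref{p:red} we may assume that $m=1$ and $I=J$, so that $G=G_J$. The final assertion is then contained in Theorem~\ref{t:mono}(iii). We need two observations. First, \eqref{IG} and the average property give
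\begin{equation}\label{o1}
(Gg)^{**}\lesssim Gg,\qquad\text{and hence}\qquad S_J\big((Gg)^{**}\big)\lesssim Gg.
\end{equation}
Second, let $h\ne0$ be bounded. Then $J(t)S_Jh(t)=\sup_sh^*(s)\min\{J(s),J(t)\}$ is quasiconcave and vanishes at $0+$, and $S_Jh$ is nonincreasing. By \eqref{deriv} there is a nonincreasing $g$ with
\begin{equation}\label{o2}
S_Jh\le R_Jg\le Gg\le2S_Jh.
\end{equation}

(ii) Suppose that $S_J$ is bounded on $X'$. By \eqref{o2}, every bounded $h$ satisfies $h^*\le Gg$ for some $g$ with $\|Gg\|_{X'}\lesssim\|h\|_{X'}$. This gives \eqref{closed}.

Conversely, let $X$ be an optimal domain. As in \cite{Ku}, consider the r.i.\ norm $\|h\|_Z=\|S_J(h^{**})\|_{X'}$. By \eqref{o1}, $\|Gg\|_Z\lesssim\|Gg\|_{X'}$, so $H\colon Z'\to Y_X$. Therefore $Z'\subset X_{Y_X}=X$, that is,
\begin{equation}\label{Sb}
\|S_Jh\|_{X'}\le\|S_J(h^{**})\|_{X'}\lesssim\|h\|_{X'}.
\end{equation}

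(iii) Necessity is \eqref{tY}. Suppose that $U_J$ is bounded on $Y'$, and let $Gg\prec Gg_1$ with $g_1\in Y'$. By \eqref{o1}, $Gg\lesssim Gg_1$. Hence $\int_0^tg^*\le J(t)Gg(t)\lesssim\int_0^t\tilde g_1$ by \eqref{tilde}, and $\|g\|_{Y'}\lesssim\|g_1\|_{Y'}$. Now apply Theorem~\ref{t:mono}(iii).

(iv) Let $f\in L^1$ and $o(t)=\frac{J(t)}t(f^{**}(t)-f^*(t))$. Since $f^{**}=\|f\|_1+H_Jo$, we have $\|f\|_{Y_X}\lesssim\|o\|_X+\|f\|_1$.

For the converse, let $\nu$ be the layer measure of $f$, so that $o(t)=\frac{J(t)}{t^2}\int_{(0,t]}a\d\nu(a)$. Let $h\ge0$ be bounded. As $J(t)/t^2$ is nonincreasing, the Hardy--Littlewood inequality and Lemma~\ref{l:avg} give
$$a\int_a^1\frac{J(t)}{t^2}h(t)\d t\le\frac{J(a)}a\int_0^ah^*+ah^*(a)\int_a^1\frac{J(t)}{t^2}\d t\lesssim J(a)h^{**}(a).$$
Take $g$ from \eqref{o2}, applied to $h^{**}$. Then $J(a)h^{**}(a)\le\int_0^ag$, and $\|g\|_{Y_X'}\lesssim\|h\|_{X'}$ by \eqref{Sb}. By Fubini's theorem,
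$$\int_0^1oh\lesssim\int\!\!\int_0^ag(s)\d s\d\nu(a)=\int_0^1f^*g\lesssim\|f\|_{Y_X}\|h\|_{X'}.$$
Thus $\|o\|_X\lesssim\|f\|_{Y_X}$. Also $\|f\|_1\lesssim\|f\|_{Y_X}$, as in any r.i.\ space.
\end{proof}

\subsection{Failure of the average property}
In this subsection we assume that $J$ lacks the average property. We show that the fundamental functions attached to optimal spaces then cannot have corners at certain points, whereas the minimum of two of them can.

Call $(\alpha,L)$ a \emph{plateau} if $L>1$, $0<\alpha\le1/L$ and $W(L\alpha)\le4\omega(\alpha)^m$. Writing $w=\omega(\alpha)$, we then have
\begin{equation}\label{plat}
\omega\le4w\quad\text{and}\quad W\le4w^m\quad\text{on }(0,L\alpha].
\end{equation}

\begin{lemma}\label{l:plat}
For every $L>1$ there is a plateau $(\alpha,L)$. For any plateau and $\alpha\le t\le L\alpha$,
\begin{equation}\label{best}
b(\alpha,\alpha)\gtrsim\alpha w^m,\qquad b(\alpha,t)\lesssim\alpha w^m,\qquad b(t,\alpha)\lesssim\alpha w^m\log^m(et/\alpha),
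\end{equation}
and
\begin{equation}\label{rho}
\rho(\alpha):=\frac{b(\alpha,\alpha)}{b(\alpha,1)\,b(1,\alpha)}\gtrsim\frac L{\log^m(eL)}.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{l:avg} there is $x\le1/(4L)$ with $W(4Lx)<2W(x)$. Choose $\alpha$ with $\omega(\alpha)^m\min\{1,x/\alpha\}\ge W(x)/2$. Then $\min\{1,4Lx/\alpha\}<4\min\{1,x/\alpha\}$, which forces $\alpha<4x$. So $W(L\alpha)\le2W(x)\le4\omega(\alpha)^m$.

The first two estimates in \eqref{best} follow from $e_\alpha(\alpha)\gtrsim w^m$ (Lemma~\ref{l:dbl}) and $e_t\lesssim W(t)$ (Lemma~\ref{l:end}). Let $Pu(r)=\frac1r\int_0^ru$, so that $R=\omega P$. By Lemma~\ref{l:up} and \eqref{plat}, for $r\le L\alpha$,
$$e_\alpha(r)\lesssim w^m\big(P^m\chi_{(0,\alpha)}(r)+\min\{1,\alpha/r\}\big).$$
The bracket is at most $2$ for $r\le\alpha$, and at most a constant times $\frac\alpha r\log^{m-1}(er/\alpha)$ for $r\ge\alpha$. Integration gives the third estimate. Finally, $b(\alpha,1)\le\alpha$ and $b(1,\alpha)\le b(L\alpha,\alpha)/(L\alpha)$, which yields \eqref{rho}.
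\end{proof}

We treat two cases in parallel.
\begin{itemize}
\item \emph{Domain case:} $\psi_x(t)=b(t,x)$, and $\mathcal E$ consists of the functions $\phi(t)=\int_0^tGg$ with $g$ bounded.
\item \emph{Target case:} $\psi_x(t)=b(x,t)$, and $\mathcal E$ consists of the functions $\phi(t)=\|\kappa_t\|_{X'}$, where $\|\cdot\|_X$ is any r.i.\ norm.
\end{itemize}
In both cases $\psi_x$ is quasiconcave, $\psi_x/\psi_1$ is nonincreasing and at most $1$ by \eqref{btp}, and $\rho(\alpha)=\psi_\alpha(\alpha)/(\psi_1(\alpha)\psi_\alpha(1))$.

\begin{lemma}\label{l:corner}
In either case, for every $N\ge1$ there is $M>1$ with the following property. For each plateau $(\alpha,L)$ with $L\ge M$ there are points $\alpha\le s\le\beta\le M\alpha$ such that $\psi_\alpha(\beta)\lesssim\psi_\alpha(s)$, with a constant independent of $N$, and
\begin{equation}\label{nc}
N\phi(s)\le\frac{2s}\alpha\,\phi\Big(\frac\alpha2\Big)+\phi(\beta)\quad\text{for every }\phi\in\mathcal E.
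\end{equation}
\end{lemma}
\begin{proof}
Let $K>8N^2$ be a large number depending only on $N$, $I$ and $m$, to be fixed below. We first find $\tau\ge\alpha$ such that $\beta=K\tau\le M\alpha$ and $\psi_\alpha(\beta)\lesssim\psi_\alpha(\tau)$. In the target case, \eqref{best} allows us to take $\tau=\alpha$ and $M=K$. In the domain case, \eqref{best} gives $\psi_\alpha(K^n\alpha)\le C(1+n\log K)^m\psi_\alpha(\alpha)$ if $K^n\le L$. Fix $n$ with $C(1+n\log K)^m<2^n$, and put $M=K^n$. Then $\psi_\alpha(K\tau)\le2\psi_\alpha(\tau)$ for some $\tau=K^i\alpha$ with $0\le i<n$.

Put $\tau'=\beta/(8N^2)$. It suffices to show that \eqref{nc} holds with $s=2Nt$ for some $t\in[\tau,\tau']$. Suppose that it fails for every such $t$. Fix $t$, and let $\phi$ violate \eqref{nc}. In the domain case put $v=\phi'=Gg$. In the target case,
$$\phi(r)=\sup\Big\{\int_0^rH^mu:\ u\ge0,\ \|u\|_X\le1\Big\},$$
and we take $v=H^mu$ with $u$ almost extremal for $r=s$. After rescaling $g$, or $u$ and the norm of $X$, we have a nonincreasing function $v$ with
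$$\int_0^sv=s,\qquad\int_0^rv\le\phi(r)\ \text{ for all }r,\qquad\phi(\alpha/2)\le N\alpha/2,\qquad\phi(\beta)\le Ns.$$
By quasiconcavity, $\phi(r)\le Nr$ for $r\ge\alpha/2$. Hence $s\le Nt+sv(t)$. Also $4Ns=8N^2t\le\beta$, so $4Ns\,v(4Ns)\le Ns$. Thus
\begin{equation}\label{drop}
v(t)\ge\tfrac12,\qquad v(8N^2t)\le\tfrac14,\qquad v(\alpha)\le N.
\end{equation}

\emph{Domain case.} By Lemma~\ref{l:dbl} and \eqref{drop}, $R^jg^*(\alpha)\lesssim Nw^{j-m}$ for $0\le j\le m$. In particular, $g^*\lesssim Nw^{-m}$ on $[\alpha,L\alpha]$. If $R^{j-1}g^*\lesssim Nw^{j-1-m}$ on this interval, then for $r$ in it
$$I(r)R^jg^*(r)=\frac\alpha wR^jg^*(\alpha)+\int_\alpha^rR^{j-1}g^*\lesssim rNw^{j-1-m}.$$
So $R^jg^*(r)\lesssim N\omega(r)w^{j-1-m}\lesssim Nw^{j-m}$ by \eqref{plat}. By induction,
$$R^mg^*(r)\lesssim N\omega(r)/w,\quad r\in[\alpha,L\alpha].$$
By \eqref{drop}, $R^mg^*(r)\ge\frac14$ for some $r\in[t,8N^2t]$. Therefore $\omega(t)\ge\omega(r)t/r\gtrsim w/N^3$. This holds for all $t\in[\tau,\tau']$, so
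$$\Psi(\tau,\tau')\gtrsim wN^{-3}\log\big(K/(8N^2)\big).$$
On the other hand, for the function $v$ that belongs to $t=\tau$, \eqref{IG} and \eqref{plat} give
$$2N^2\tau\ge\int_\tau^{\tau'}v\ge I(\tau)v(\tau)\Psi(\tau,\tau')\ge\frac\tau{8w}\Psi(\tau,\tau').$$
Thus $\log(K/(8N^2))\lesssim N^5$, which is false for large $K$.

\emph{Target case.} Let $u_1=H^{m-1}u$. By \eqref{drop}, $\int_t^{8N^2t}u_1\ge I(t)/4$. So the mean of $u_1$ over $(t,8N^2t)$ is at least $\lambda=1/(32N^2\omega(t))$. If $m\ge2$, then $u_1$ is nonincreasing, and $v\ge\lambda H\chi_{(0,t)}$. If $m=1$, then $\lambda\chi_{(0,t)}\prec u$, and $\|\lambda\chi_{(0,t)}\|_X\le1$. Either way,
$$\frac{N\alpha}2\ge\phi\Big(\frac\alpha2\Big)\ge\lambda\int_0^{\alpha/2}H\chi_{(0,t)}\ge\frac{\lambda\alpha}2\,\Psi\Big(\frac\alpha2,t\Big).$$
Hence $\Psi(\alpha/2,t)\le32N^3\omega(t)$ for all $t\in[\alpha,\tau']$. Since $\Psi(\alpha/2,\alpha)\ge w/2$, we get $\omega\ge w/(64N^3)$ on $[\alpha,\tau']$. By \eqref{plat},
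$$\frac w{64N^3}\log\frac K{8N^2}\le\Psi\Big(\frac\alpha2,\tau'\Big)\le128N^3w,$$
which again is false for large $K$.
\end{proof}

\begin{thm}\label{t:neg}
If $J$ lacks the average property, then there are two optimal domains whose sum is not an optimal domain, and two optimal targets whose intersection is not an optimal target.
\end{thm}
\begin{proof}
\emph{Step 1.} In either case there is $C_1$ such that
\begin{equation}\label{asy}
\limsup_{t\to0+}\frac{M\psi_1(t/M)}{\psi_1(t)}\le C_1\quad\text{for every }M>1.
\end{equation}
In the domain case, $\psi_1(t)\approx t$. In the target case, Lemma~\ref{l:dbl} gives
$$\psi_1(t)\approx\|\kappa_t\|_1=\frac1{m!}\int_0^t\Psi(r,1)^m\d r.$$
Since $0\le\Psi(r/M,1)-\Psi(r,1)\le\log M$, we have $\Psi(r/M,1)/\Psi(r,1)\to1$ as $r\to0+$, whether $\Psi(0,1)$ is finite or not. This implies \eqref{asy}.

\emph{Step 2.} We construct two series $\varphi_1,\varphi_2$ of the form $\sum\lambda_n\psi_{x_n}$, $\lambda_n>0$, both convergent at $t=1$, with the following property. For every $N\in\mathbb N$ there are points $\alpha,s,\beta$ satisfying \eqref{nc} and
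\begin{equation}\label{cor}
\frac{2s}\alpha\,\varphi_1\Big(\frac\alpha2\Big)+\varphi_2(\beta)<C_2\min\{\varphi_1(s),\varphi_2(s)\},
\end{equation}
where $C_2$ does not depend on $N$.

Start with $\varphi_1=\varphi_2=\psi_1$. At stage $N$ we add to each sum one term whose value at $1$, and hence everywhere, is at most $\eps=\eps_N$. The inequalities \eqref{cor} are strict. We can therefore choose $\eps_N\le2^{-N}$ so small that every inequality obtained at an earlier stage persists in the limit.

At stage $N$, let $M$ be as in Lemma~\ref{l:corner}. For the current finite sums put $A_i=\sup\varphi_i/\psi_1=\lim_{t\to0+}\varphi_i(t)/\psi_1(t)<\infty$. By \eqref{rho} there is $x$ with $\rho(x)\ge MA_2/\eps$. Add $\eps\psi_x/\psi_x(1)$ to $\varphi_1$. The new value of $A_1$ satisfies $A_1\ge\eps\rho(x)\ge MA_2$.

Next take a plateau $(\alpha,L)$ with $L\ge M$ so large, and hence $\alpha$ so small, that
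$$\rho(\alpha)\ge\frac{MA_1}\eps,\qquad\varphi_1\ge\frac{A_1}2\psi_1\ \text{ on }(0,M\alpha],\qquad\frac{\psi_1(\alpha/2)}{\alpha/2}\le2C_1\frac{\psi_1(M\alpha)}{M\alpha}.$$
This is possible by \eqref{rho} and \eqref{asy}. Let $s,\beta$ be given by Lemma~\ref{l:corner}. Add $\lambda\psi_\alpha$ to $\varphi_2$, where $\lambda=A_1\psi_1(s)/\psi_\alpha(s)$. This term is small enough, since $\lambda\psi_\alpha(1)\le MA_1/\rho(\alpha)\le\eps$. Now
$$\min\{\varphi_1(s),\varphi_2(s)\}\ge\tfrac12A_1\psi_1(s),\qquad\frac{2s}\alpha\varphi_1\Big(\frac\alpha2\Big)\le2C_1A_1\psi_1(s),$$
$$\varphi_2(\beta)\le MA_2\psi_1(s)+\lambda\psi_\alpha(\beta)\lesssim A_1\psi_1(s).$$
This gives \eqref{cor}.

\emph{Step 3.} By \eqref{nc} and \eqref{cor}, with $N\to\infty$, the function $\min\{\varphi_1,\varphi_2\}$ is not equivalent to the supremum of any subfamily of $\mathcal E$.

In the domain case, use the coefficients of $\varphi_i$ to define $\|f\|_{X_i}=\sum\lambda_n\K f(x_n)$. This is an r.i.\ norm with fundamental function $\varphi_i$, and $X_i$ is an optimal domain by Theorem~\ref{t:mono}(i). If $X_1+X_2$ were an optimal domain, then \eqref{XY} would make its fundamental function $\min\{\varphi_1,\varphi_2\}$ equivalent to such a supremum.

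In the target case $\sum\lambda_nx_n<\infty$, because $\psi_x(1)\approx x$. So $\|h\|_{Z_i}=\sum\lambda_n\int_0^{x_n}h^*$ is an r.i.\ norm. The optimal target $Y_i=Y_{Z_i'}$ satisfies $\varphi_{Y_i'}(t)\approx\|e_t\|_{Z_i}=\varphi_i(t)$. If $Y_1\cap Y_2=Y_X$, then $\min\{\varphi_1,\varphi_2\}(t)\approx\varphi_{Y_X'}(t)\approx\|\kappa_t\|_{X'}$, and the last function belongs to $\mathcal E$. Both conclusions are impossible.
\end{proof}

\subsection{The exact range}

\begin{proof}[Proof of Theorem~\ref{t:dich} and Corollary~\ref{c:no}]
Proposition~\ref{p:pos} shows that (i) implies (ii), (iii) and (iv). Theorem~\ref{t:neg} shows that each of (v) and (vi) implies (i). The operator $U_J$ is subadditive in the mean by \eqref{tilde}. It therefore suffices to prove that a map $S$ as in Corollary~\ref{c:no} yields (v), and that a map $T$ or $D$ as there yields (vi).

A map bounded on $X_1'$ and on $X_2'$ is bounded on $X_1'\cap X_2'=(X_1+X_2)'$. This settles $S$.

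Let $T$ be subadditive in the mean and bounded on $Y_1'$ and $Y_2'$. If $g=h_1+h_2$ with $h_i\in Y_i'$, then $g^*\le g_1^*+g_2^*$, where $g_i(t)=h_i^*(t/2)$. Hence
$$\|Tg\|_{Y_1'+Y_2'}\lesssim\|Tg_1\|_{Y_1'}+\|Tg_2\|_{Y_2'}\lesssim\|h_1\|_{Y_1'}+\|h_2\|_{Y_2'}.$$
So $T$ is bounded on $(Y_1\cap Y_2)'$.

Finally, suppose that $D$ exists, and let $Y_1,Y_2$ be optimal targets. Put $X_i=X_{Y_i}$, so that $Y_i=Y_{X_i}$. The space $X=X_1\cap X_2=X_{Y_1\cap Y_2}$ is an optimal domain, and
$$\|f\|_{Y_X}\approx\|Df\|_{X_1}+\|Df\|_{X_2}+\|f\|_1\approx\|f\|_{Y_1}+\|f\|_{Y_2}.$$
Thus $Y_1\cap Y_2=Y_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:range}]
The claims about (A1) and (A2) follow from Proposition~\ref{p:red}, Theorem~\ref{t:dich} and Corollary~\ref{c:no}.

Assume \eqref{lower} and \eqref{avg}. We may suppose that $I=J$. Then $T_Ig$ is nonincreasing and $T_Ig\ge g^*$. For $s\ge t$ we have $g^*(s)\le\frac{I(s)}s\omega(t)T_Ig(t)$. By \eqref{lower},
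$$\int_0^rg^*\lesssim\int_0^tg^*+I(r)\omega(t)T_Ig(t),\quad r\ge t,$$
and so $\Gamma_g(t)\lesssim\int_0^tT_Ig$. The reverse inequality is proved in \cite{Ku}, and it can be seen as follows. If $\nu$ is the layer measure of $g^*\chi_{(0,t)}$, then for $s<t$
$$T_Ig(s)\le\frac{I(s)}s\Big(Gg(t)+\int\omega(a)\chi_{(0,a)}(s)\d\nu(a)\Big).$$
By \eqref{lower}, the integral of the right-hand side over $(0,t)$ is at most a constant times $I(t)Gg(t)+\int_0^tg^*\le2\Gamma_g(t)$. In view of \eqref{tilde}, $(T_Ig)^{**}\approx(U_Jg)^{**}$. So (A3) follows from Theorem~\ref{t:dich}.

Conversely, assume (A3). Since $T_I$ is subadditive in the mean, Corollary~\ref{c:no} and Proposition~\ref{p:red} give \eqref{avg}. As $\|U_Jg\|_1=\Gamma_g(1)=\|g\|_1$, Theorem~\ref{t:dich} shows that $L^\infty$ is an optimal target. So $T_I$ is bounded on $L^1$. Since $T_I\chi_{(0,a)}(t)\ge\omega(a)I(t)/t$ for $t<a$, we obtain \eqref{lower}.

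If $I$ is equivalent to a quasiconcave function, then $I\approx J$, and (A4) follows from Theorem~\ref{t:mono}(iii). Conversely, apply (A4) to $Y=Y_{L^1}$. Here $X_Y=L^1$ and $\varphi_Y(s)\approx s/\|e_s\|_\infty=J(s)$. By Minkowski's inequality and $J\le I$, for every $c\in(0,1)$,
$$a\lesssim\|H\chi_{(0,a)}\|_Y\lesssim\int_0^a\frac{J(s)}{I(s)}\d s\le ca+\frac{aJ(a)}{I(ca)}.$$
For a small fixed $c$ this gives $I(ca)\lesssim J(a)\le J(ca)/c$. Hence $I\approx J$.
\end{proof}

\section{Applications to Sobolev embeddings}\label{s:app}

Our results describe the optimal spaces in $V^mX(\Omega)\to Y(\Omega)$ whenever this embedding is equivalent to $H_I^m\colon X\to Y$. By \cite[Theorems 6.1 and 6.4]{CPS}, the equivalence holds for John domains, and for the Maz'ya classes when the embedding is required on every domain of the class. These power profiles are treated in \cite{KP2,Ku}. We turn to the Gauss space $(\mathbb R^n,\gamma_n)$. Put
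$$\ell(t)=\log\frac et,\qquad I(t)=t\sqrt{\ell(t)},$$
$$\K_\gamma f(a)=\int_0^af^*(t)\d t+a\sqrt{\ell(a)}\int_a^1f^*(t)\,\frac{\log^{m-1}(et/a)}{t\sqrt{\ell(t)}}\d t.$$

\begin{thm}
Let $n,m\in\mathbb N$, and consider the embeddings $V^mX(\mathbb R^n,\gamma_n)\to Y(\mathbb R^n,\gamma_n)$.
\begin{itemize}
\item[(i)] $X$ is the largest r.i.\ domain for some $Y$ if and only if $\K_\gamma f\le\K_\gamma u$ implies $\|f\|_X\lesssim\|u\|_X$.
\item[(ii)] $Y$ is the smallest r.i.\ target for some $X$ if and only if $Gg\prec Gg_1$ implies $\|g\|_{Y'}\lesssim\|g_1\|_{Y'}$. In that case $\|f\|_{X_Y}\approx\|H_I^mf^*\|_Y$.
\item[(iii)] The spaces in \textup{(i)} are not closed under sums, and those in \textup{(ii)} are not closed under intersections. All conclusions of Corollary~\ref{c:no} apply.
\end{itemize}
\end{thm}
\begin{proof}
We first recall why the embedding is equivalent to $H_I^m\colon X\to Y$; compare \cite[Section 7]{CPS}. Let $F(x)=\gamma_1((x,\infty))$. On $(0,\frac12]$ the Gaussian isoperimetric function is $I_\gamma=-F'\circ F^{-1}\approx I$, so one implication is \cite[Theorem 5.1]{CPS}. For the other, let $f\ge0$ be supported in $(0,\frac12)$, and put $u(x)=H_{I_\gamma}^mf(F(x_1))$. Then $|\nabla^ju|$ is equimeasurable with $H_{I_\gamma}^{m-j}f$, and $H_{I_\gamma}$ is bounded on $L^1$. The embedding therefore gives $\|H_I^mf\|_Y\lesssim\|f\|_X$. For $f$ supported in $(\frac12,1)$, the same bound follows from
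$$H_I^mf\lesssim\|f\|_1\Psi(\cdot,1)^{m-1}\lesssim\|f\|_1\big(1+H_I^m\chi_{(0,1/2)}\big).$$

The function $I$ is quasiconcave, and $J(t)\approx t\ell(t)^{m/2}$ lacks the average property. This gives (iii). By Lemma~\ref{l:dbl}, $R_Jg^*\approx\omega^mg^{**}\lesssim R^mg^*$. By duality, $\|H_Jf^*\|_Y\lesssim\|H_I^mf^*\|_Y$, so (ii) follows from Theorem~\ref{t:mono}(iii).

For (i) we compute $e_a$. If $t\le a$, then $e_a(t)\approx\ell(a)^{-m/2}$ by Lemmas~\ref{l:dbl} and~\ref{l:end}. Let $t>a$. Since $\Psi(s,t)=2(\sqrt{\ell(s)}-\sqrt{\ell(t)})\approx\log(t/s)/\sqrt{\ell(s)}$, we have
$$\kappa_a(t)\approx\frac{a\log^{m-1}(et/a)}{t\sqrt{\ell(t)}\,\ell(a)^{(m-1)/2}}.$$
This dominates $G_J\chi_{(0,a)}(t)=a/J(t)$ up to a constant, because $\ell(a)\le\ell(t)\log(et/a)$. By Lemma~\ref{l:up}, $e_a(t)\approx\kappa_a(t)$. Hence $\K f(a)\approx\ell(a)^{-m/2}\K_\gamma f(a)$, and Theorem~\ref{t:mono}(i) applies.
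\end{proof}

\begin{rem}
The operator $U_J$ is needed already for simple higher-order examples. Let $m\ge2$, $\delta>0$ and $I(t)\approx t^{1-1/m}\ell(t)^{-\delta}$. Then $J\approx\ell^{-m\delta}$ has the average property but violates \eqref{lower}. Theorem~\ref{t:dich} characterizes both the optimal domains and the optimal targets of $H_I^m$. On the other hand, $L^\infty$ is an optimal target although $T_J$ is unbounded on $L^1$.
\end{rem}

\end{document}
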